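\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Te}{Teichm\"{u}ller }
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\re}{\operatorname{Re}}

\title[Harmonic limits along Teichm\"uller rays]{Harmonic limits along Teichm\"uller rays:\\ a short proof and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Gupta states that harmonic diffeomorphisms from the surfaces on a \Te ray to a fixed hyperbolic surface subconverge to a harmonic map from the conformal limit of the ray to the complement of its horizontal lamination. We show by an example in genus three that this is false in general. We give a short proof of a corrected statement, valid for every ray, in which the lamination may acquire extra leaves. It recovers the original statement for generic rays and for Jenkins--Strebel rays. The proof takes pointed limits of the holomorphic energy metric, and needs no polygonal decomposition or train-track approximation.
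\end{abstract}

\maketitle

\section{Introduction}

Fix a closed hyperbolic surface $Y$ of genus $g\geq 2$. By classical work of Eells--Sampson, Hartman, Sampson and Schoen--Yau, a diffeomorphism $f:X\to Y$ from a Riemann surface is homotopic to exactly one harmonic map, and that map is a diffeomorphism. This note concerns its behaviour when $X$ moves out along a \Te ray.

Let $\Psi\neq0$ be a holomorphic quadratic differential on $X$, and let $X_t$, $t\geq1$, be obtained by multiplying vertical lengths by $t$. Let $h_t:X_t\to Y$ be the harmonic map homotopic to $f$. Write $\lambda$ for the geodesic lamination on $Y$ that realizes the horizontal foliation of $\Psi$, and $X_\infty$ for the conformal limit of the ray (see \S3). The main theorem of Gupta \cite[Theorem 1.1]{Gup} asserts the following.

\begin{itemize}
\item[(G)] \emph{For some $t_n\to\infty$, the maps $h_{t_n}$ converge to a harmonic map from the punctured surface $X_\infty$ to the metric completion of $Y\setminus\lambda$, whose Hopf differential has a pole of order at least two at each puncture.}
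\end{itemize}

Statement (G) is false in this generality (Theorem \ref{thm2}), so we cannot prove it as it stands. We prove instead:

\begin{thm}[Harmonic limits]\label{thm1}
Every sequence $t_n\to\infty$ has a subsequence along which the maps $h_{t_n}$ converge to a harmonic diffeomorphism
\[
h:X'\to Y\setminus\Lambda .
\]
Here $X'$ is a finite union of punctured Riemann surfaces, $\Lambda$ is a geodesic lamination, and the Hopf differential of $h$ has a pole of order at least two at each puncture. Moreover:
\begin{itemize}
\item[(a)] $\Lambda$ contains $\lambda$.
\item[(b)] If a component $U$ of $Y\setminus\lambda$ is disjoint from $\Lambda$, then $h^{-1}(U)$ is conformally equivalent to the corresponding component of $X_\infty$.
\item[(c)] $U$ is disjoint from $\Lambda$ whenever it is an ideal triangle, or all its boundary geodesics are closed.
\item[(d)] The subsequence converges to a diffeomorphism $X_\infty\to Y\setminus\lambda$ if and only if $\Lambda=\lambda$.
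\end{itemize}
\end{thm}

\textit{Remarks.} (i) Convergence has the same meaning as in \cite{Gup}; see Definition \ref{conv}.

(ii) By (c) and (d), statement (G) holds when $\Psi$ has simple zeroes and no horizontal saddle connection, which is the generic case. It also holds when $\Psi$ is Jenkins--Strebel, a case that goes back to Wolf \cite{Wolf2}. We do not determine the extra leaves when they occur.

\medskip

The argument in \cite{Gup} rests on Minsky's polygonal decomposition of the Hopf differential metric, his train-track approximation, and his description of the limiting lamination \cite{Min1}. Pan and Wolf \cite[\S4]{PW} use Minsky's polygons to extract limits along arbitrary divergent sequences, so the first assertion of Theorem \ref{thm1} is essentially known. They also prove a related convergence theorem along \Te rays when $\lambda$ is maximal, and leave the other cases open \cite[Remark 1.2]{PW}.

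Our proof uses none of these results. We give $X_t$ the holomorphic energy metric of $h_t$, which is familiar from work of Wan \cite{Wan} and of Han--Tam--Treibergs--Wan \cite{HTTW}. Its curvature lies in $[-1,0)$, and it makes $h_t$ a $2$-Lipschitz map. Pointed limits therefore exist, and the maximum principle shows that each one either embeds in $Y$ or collapses onto a geodesic. The limits of the first kind form $X'$, and those of the second kind sweep out $\Lambda$.

The extra leaves cannot be avoided:

\begin{thm}[Counterexample]\label{thm2}
There is a pair $(X,\Psi)$ of genus three, with $X_\infty$ a once-punctured torus, that has the following property. For every hyperbolic surface $Y$ of genus three there is a diffeomorphism $f:X\to Y$ such that no sequence $h_{t_n}$ with $t_n\to\infty$ converges to any map $X_\infty\to Y$.
\end{thm}

The example uses Thurston's construction of pseudo-Anosov maps \cite{Thu} on the golden L-shaped surface \cite{McM}. The obstruction comes from a second eigenvalue on homology, as in the deviation phenomenon of Zorich \cite{Zor}.

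The gap in \cite{Gup} lies in its Lemma 4.4 (we refer throughout to the arXiv version). That lemma passes from the projective limit of the horizontal foliations of the Hopf differentials to the location of the image of everything far from their zeroes. A band of leaves whose width is unbounded but $o(t)$ is invisible in the projective limit, yet it can contribute a leaf to $\Lambda$. The existence theorem that \cite{Gup} deduces from (G) had been obtained by another method in \cite{GupHar}, and we do not question it.

\section{Preliminaries}

We orient $Y$ so that $f$ preserves orientation, and use $f$ to identify curves and measured laminations on $X$ with those on $Y$. A \emph{punctured} Riemann surface is a closed one minus a non-empty finite set.

\subsection{Harmonic maps between surfaces}
Let $h:X\to(Y,\rho)$ be an orientation-preserving harmonic diffeomorphism. In a local coordinate put
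\[
\mathcal H=\rho(h)|h_z|^2,\qquad \sigma=\mathcal H\,|dz|^2,\qquad
\Phi=\rho(h)\,h_z\overline{h_{\bar z}}\,dz^2,\qquad \nu=|\Phi|/\sigma .
\]
Thus $\sigma$ is the \emph{holomorphic energy metric}, $\Phi$ is the holomorphic \emph{Hopf differential}, and $\nu=|h_{\bar z}/h_z|<1$. The energy of $h$ is $\int(1+\nu^2)\,dA_\sigma$. Expanding $\rho(h)|dh|^2$ gives
\begin{equation}\label{pull}
h^*\rho=4\bigl(\re\sqrt\Phi\bigr)^2+(1-\nu)^2\sigma\ \leq\ 4\sigma .
\end{equation}
The Jacobian of $h$ with respect to $\sigma$ is $1-\nu^2$, so
\begin{equation}\label{area}
\int_X(1-\nu)^2\,dA_\sigma\leq\int_X(1-\nu)\,dA_\sigma\leq\int_X(1-\nu^2)\,dA_\sigma=\Area(Y).
\end{equation}
The Bochner formula $\Delta\log\mathcal H=2(1-\nu^2)\mathcal H$ (see \cite{Wolf1}) says that
\begin{equation}\label{boch}
\operatorname{curv}(\sigma)=\nu^2-1,\qquad \Delta_\sigma\log\nu=2(\nu^2-1)\ \text{ where }\Phi\neq0 .
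\end{equation}
We shall also use the standard fact that locally uniform convergence of harmonic maps to $Y$ implies smooth convergence.

\subsection{Foliations and laminations}
Straightening the leaves of a measured foliation gives a measured geodesic lamination; see \cite{Lev} and \cite{CB}. We need two facts.

First, a closed curve, or an arc with fixed endpoints, that avoids the singularities of a measured foliation and is transverse to it has the least transverse measure in its homotopy class \cite[Expos\'e 5]{FLP}. With \eqref{pull}, this gives
\begin{equation}\label{lower}
\operatorname{length}(c')\geq 2\int_c\bigl|\re\sqrt\Phi\bigr|
\end{equation}
whenever $c$ is transverse to the vertical foliation of $\Phi$ and $c'$ is homotopic to $h(c)$.

Second, on a closed Riemann surface the horizontal foliation of a holomorphic quadratic differential $q$ has extremal length $\|q\|=\int|q|$, and any two measured laminations satisfy
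\begin{equation}\label{ext}
i(\alpha,\beta)^2\leq\Ext(\alpha)\Ext(\beta);
\end{equation}
see \cite{GM} and \cite{Min2}.

\subsection{Complete surfaces}
We quote three classical results.

\begin{itemize}
\item \emph{Cheeger--Gromov} \cite[Chapter 11]{Pet}. Complete pointed surfaces with bounded curvature and injectivity radius bounded below have harmonic charts of uniform size, with uniform $C^{1,\alpha}$ bounds on the metric. If all derivatives of the curvature are also bounded, a subsequence converges smoothly to a complete pointed surface.
\item \emph{Huber} \cite{Hub}. A complete non-compact oriented surface with integrable curvature is conformally a punctured Riemann surface.
\item \emph{MacLane--Voss} \cite[p.~89]{Oss}. Let $u$ be holomorphic and zero-free on $0<|z|<1$. If $\int|u||dz|=\infty$ along every path tending to $0$, then $u$ is meromorphic at $0$.
\end{itemize}

\section{\Te rays and their conformal limits}

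Write $\Psi=(dx+i\,dy)^2$ in natural coordinates. Then $X_t$ carries the differential $\Psi_t=(dx+it\,dy)^2$, which has norm $t\|\Psi\|$ and horizontal foliation $t\lambda$. Hence $\Ext_{X_t}(\lambda)=\|\Psi\|/t$.

Let $\sigma_t,\Phi_t$ be the data of $h_t$. The stretch map $X\to X_t$ is $t$-quasiconformal, so $f$ has energy $O(t)$ on $X_t$. As $h_t$ minimizes energy,
\begin{equation}\label{energy}
\|\Phi_t\|\leq\Area(\sigma_t)=O(t).
\end{equation}

\begin{defn}\label{conv}
An \emph{approximation} of a Riemann surface $W$ in Riemann surfaces $X_n$ is a sequence of quasiconformal embeddings $\psi_n$, from open subsets exhausting $W$ into $X_n$, whose dilatation tends to $1$ on each compact set. Maps $h_n:X_n\to Y$ \emph{converge} to $h:W\to Y$ if $h_n\circ\psi_n\to h$ locally uniformly for some approximation.
\end{defn}

The $\psi_n$ are the inverses of the embeddings in \cite[Definitions 3.5 and 3.7]{Gup}.

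The \emph{conformal limit} $X_\infty$ is built from the horizontal critical graph of $\Psi$ by gluing a Euclidean half-plane along each infinite side and a half-infinite cylinder along each closed side. Its components are punctured Riemann surfaces. It has an approximation $\iota_t$ in $X_t$ by isometric embeddings that are the identity on the graph.

Under straightening, the horizontal cylinders of $\Psi$ correspond to the closed leaves of $\lambda$, and the components $S$ of $X_\infty$ correspond to the components $U$ of $Y\setminus\lambda$. The surfaces $S$ and $U$ are homeomorphic, and $f\circ\iota_t$ identifies $\pi_1(S)$ with $\pi_1(U)\subset\pi_1(Y)$ up to conjugacy. All boundary geodesics of $U$ are closed exactly when all ends of $S$ are cylinders.

Limits that overlap are the same:

\begin{lem}\label{unique}
Let $\psi_n,\psi_n'$ be approximations in $X_n$ of connected punctured surfaces $W,W'$, taking loops around punctures to essential loops. Suppose that $\psi_n(K)$ meets $\psi'_n(K')$ for all $n$, where $K,K'$ are fixed compact sets. Then a subsequence of $\psi_n^{-1}\circ\psi_n'$ converges locally uniformly to a conformal isomorphism $W'\to W$.
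\end{lem}

\begin{proof}
Let $E\supset K'$ be compact and connected, and fix a conformal metric on a compact neighbourhood of $E$. An essential loop in $X_n$ that meets $\psi_n'(E)$ has definite length in the transplanted metric. So the family of such loops has modulus at most some $m$ independent of $n$.

Choose disjoint round annuli of modulus greater than $2m$ that separate the punctures of $W$ from $K$. For large $n$, each contains a circle whose $\psi_n$-image misses $\psi'_n(E)$. Being connected, $\psi_n'(E)$ lies in the image of the compact region bounded by these circles.

Thus $\psi_n^{-1}\circ\psi_n'$ is eventually defined on each compact set, and takes it into a fixed compact set. By symmetry the same holds for the inverses. The dilatations tend to $1$, so both sequences subconverge to holomorphic maps, and these are inverse to each other.
\end{proof}

\section{Proof of Theorem \ref{thm1}: Harmonic limits}

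Write $X_n,h_n,\sigma_n,\Phi_n,\nu_n,\iota_n$ for the data at time $t_n$. Steps 1 and 2 construct $X'$ and $\Lambda$, using only that $X_n$ leaves every compact subset of \Te space. Steps 3 and 4 compare them with $X_\infty$ and $\lambda$.

\subsection{Step 1: Pointed limits}

\begin{lem}\label{pointed}
For any base points $o_n\in X_n$, a subsequence of $(X_n,\sigma_n,o_n)$ converges smoothly to a complete non-compact surface $(W,\sigma,o)$. Along it, $h_n$ and $\Phi_n$ converge to a harmonic map $h:W\to Y$ and its Hopf differential $\Phi$. The function $\nu=|\Phi|/\sigma$ tends to $1$ at infinity, and one of the following holds.
\begin{itemize}
\item \emph{The limit is flat:} $\nu\equiv1$, the universal cover of $(W,\Phi)$ is $(\C,dz^2)$, and $h$ lifts to $x+iy\mapsto \gamma(2x)$ for a unit-speed geodesic $\gamma$.
\item \emph{The limit is non-flat:} $\nu<1$ everywhere, so $h$ is a local diffeomorphism, and $\Phi$ has a zero.
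\end{itemize}
\end{lem}

\begin{proof}
By \eqref{pull}, essential loops have $\sigma_n$-length at least half the systole of $Y$. By \eqref{boch}, the curvature lies in $[-1,0)$. So the injectivity radii are at least some $2r_0>0$.

Now $\Phi_n$ is holomorphic with norm at most $1$, the curvature is $\nu_n^2-1$, and $h_n$ is harmonic and $2$-Lipschitz. Elliptic regularity in harmonic charts therefore bounds all derivatives of $\sigma_n,\Phi_n,h_n$. The Cheeger--Gromov theorem gives the limit, together with an approximation $\psi_n$. Formulas \eqref{pull} and \eqref{boch} persist, with $\nu\leq1$. If $W$ were compact, the maps $h_n\circ\psi_n$ would eventually be homotopic, and $X_n$ would converge in \Te space. So $W$ is non-compact.

The function $1-\nu^2$ has bounded gradient and is integrable by \eqref{area}. Since the injectivity radius is bounded below, it tends to $0$ at infinity.

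Suppose $\Phi$ has no zero. If $\nu\not\equiv1$, then $\log\nu$ attains a negative minimum, at which \eqref{boch} makes its Laplacian negative. This is impossible, so $\nu\equiv1$. Then $|\Phi|=\sigma$ is complete and $h^*\rho=4\,dx^2$. Thus the lift of $h$ depends only on $x$, and being harmonic it is a geodesic.

Suppose $\Phi$ has a zero. Away from the zeroes, $u=-\log\nu\geq0$ satisfies $\Delta_\sigma u=2(1-e^{-2u})\leq4u$. By the strong maximum principle the closed set $\{\nu=1\}$ is open, and so it is empty.
\end{proof}

\subsection{Step 2: The limit map}

\begin{prop}\label{limit}
The first assertion of Theorem \ref{thm1} holds. Along the subsequence, every non-flat limit is a component of $X'$, and the geodesic of every flat limit lies in $\Lambda$.
\end{prop}

\begin{proof}
Label the $4g-4$ zeroes of $\Phi_n$, and pass to a subsequence along which their mutual $\sigma_n$-distances converge in $[0,\infty]$. This groups them into clusters of bounded diameter. Take one limit based in each cluster, and let $X'$ be the disjoint union, with its approximation $\psi_n$ and its map $h$. These limits are non-flat. Conversely, a non-flat limit contains a zero, so by Hurwitz's theorem it is based at bounded distance from a cluster.

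Let $w\in X'$. The image under $h_n\circ\psi_n$ of any small disc about $w$ eventually covers a fixed neighbourhood of $h(w)$. Since $h_n$ is injective,
\begin{equation}\label{star}
h_n(o_n)\to h(w)\quad\Longrightarrow\quad d_{\sigma_n}(o_n,\psi_n(w))\to0 .
\end{equation}
It follows that $h$ is injective on $X'$, and that no flat limit has a point of its image in $h(X')$.

Put $\Lambda=Y\setminus h(X')$, a closed set. For $\zeta\in\Lambda$, a limit based at $h_n^{-1}(\zeta)$ is not a component of $X'$. So it is flat, and it gives a complete geodesic in $\Lambda$ through $\zeta$. By a diagonal argument we may assume that these limits exist for all $\zeta$ in a countable dense subset of $\Lambda$.

Arcs of the resulting geodesics are $C^1$-limits of $h_n$-images of horizontal arcs of $\Phi_n$. Such images never cross, and transverse intersections are stable. So the geodesics cross neither themselves nor each other, and the closure $\Lambda$ of their union is a geodesic lamination.

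Finally, each component of $X'$ is complete, and has integrable curvature by \eqref{area} and \eqref{boch}. By Huber's theorem it is a punctured surface. Near a puncture $\nu\to1$, so $\Phi$ has no zeroes there and the metric $|\Phi|$ is complete. The MacLane--Voss lemma, applied to $\sqrt\Phi$ on a double cover, shows that $\Phi$ is meromorphic. Completeness forces a pole of order at least two.
\end{proof}

\subsection{Step 3: The lamination $\Lambda$ contains $\lambda$}

\begin{lem}\label{nocross}
No leaf of $\lambda$ crosses $\Lambda$ transversely.
\end{lem}

\begin{proof}
Let $\eta_n$ be the straightened horizontal foliation of $\Phi_n$. By \eqref{ext} and \eqref{energy},
\[
i(\eta_n,\lambda)^2\leq\|\Phi_n\|\,\|\Psi\|/t_n=O(1).
\]
We show that a crossing would make this intersection number unbounded.

There is $\epsilon>0$ such that, for large $n$, every path of $\Phi_n$-length at most $\epsilon$ stays within $\sigma_n$-distance $r_0$ of its starting point. Indeed, in any limit the zeroes of $\Phi$ are isolated, so it takes positive $\Phi$-length to leave the $r_0$-ball; now argue by contradiction using Lemma \ref{pointed}. By \eqref{pull} and \eqref{lower}, two points at $\Phi_n$-distance $s$ on a lifted horizontal leaf therefore have images in $\widetilde Y$ at distance between $2s$ and $2r_0(s/\epsilon+1)$. By the Morse lemma \cite[III.H.1.7]{BH}, the image of each non-singular lifted leaf lies within a uniform distance $D$ of its straightening.

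If $\lambda$ crosses $\Lambda$, it crosses a geodesic $\gamma$ of the dense family of Step 2. Lift $\gamma$ to $\widetilde Y$, and consider the square $[-R,R]^2$ in the universal cover of its flat limit. For large $n$ this square yields a band of horizontal leaves in $\widetilde X_n$, of transverse measure at least $R$, whose images pass within distance $1$ of both $\gamma(-2R)$ and $\gamma(2R)$. Their straightenings pass within $D+1$ of these two points, so they are as close to $\gamma$ as we like when $R$ is large.

Hence the $\eta_n$-measure of every neighbourhood of $\gamma$ in the space of geodesics tends to infinity. All geodesics in a small enough neighbourhood cross a fixed set of leaves of $\lambda$ of positive measure, inside a disc that embeds in $Y$. So $i(\eta_n,\lambda)\to\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of (a)]
Let $\lambda_0$ be a minimal component of $\lambda$. By Lemma \ref{nocross}, it is either contained in $\Lambda$ or disjoint from it.

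Suppose $\lambda_0$ is not a closed geodesic, and is disjoint from $\Lambda$. Every curve in the subsurface filled by $\lambda_0$ can be isotoped into any neighbourhood of $\lambda_0$. So $h(X')$ contains a simple closed curve $\beta$ with $i(\beta,\lambda)>0$. Applying $\psi_n$ to an annulus about $h^{-1}(\beta)$ shows that $\Ext_{X_n}(\beta)$ is bounded. But \eqref{ext} gives $\Ext_{X_n}(\beta)\geq t_n\,i(\beta,\lambda)^2/\|\Psi\|$, a contradiction.

Suppose $\lambda_0$ is closed. Its cylinder in $X_n$ has fixed circumference and height proportional to $t_n$. By \eqref{energy} and \eqref{area}, it contains a closed leaf $c_n$ on which, in the flat coordinate,
\[
\int_{c_n}\mathcal H_n\,dx=O(1),\qquad \int_{c_n}(1-\nu_n^2)\,\mathcal H_n\,dx=O(1/t_n).
\]
By Cauchy--Schwarz, $c_n$ has bounded $\sigma_n$-length. As $c_n$ is essential, that length, and hence the first integral, is also bounded below. So $\nu_n(o_n)\to1$ for some points $o_n\in c_n$.

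A limit based at $o_n$ is therefore flat, and the loops $c_n$ lie in a fixed compact part of it. The lifted geodesic of this limit is invariant under the element of $\pi_1(Y)$ represented by $h_n(c_n)$. So the geodesic is $\lambda_0$, and $\lambda_0\subset\Lambda$ by Proposition \ref{limit}.
\end{proof}

\subsection{Step 4: Comparison with $X_\infty$}
Let $U$ be a component of $Y\setminus\lambda$, and $S$ the corresponding component of $X_\infty$.

\begin{proof}[Proof of (b)]
By (a), $W=h^{-1}(U)$ is a component of $X'$. Both $W$ and $S$ are punctured surfaces homeomorphic to $U$. If $\chi(U)\geq0$, they are both $\C$ or both $\C^*$.

Otherwise, choose a closed curve in $U$ with positive self-intersection number, and represent it in $W$ and in $S$. The images of these representatives under $\psi_n$ and $\iota_n$ are homotopic in $X_n$, so they meet. Now apply Lemma \ref{unique}.
\end{proof}

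\begin{proof}[Proof of (c)]
A leaf of $\Lambda$ that meets $U$ lies in $U$, and an open ideal triangle contains no complete geodesic. So assume that all ends of $S$ are cylinders. Let $Q\subset S$ be a compact neighbourhood of the critical graph, bounded by closed leaves. We regard $\Phi_n$ and $\sigma_n$ as living on $S$, by means of $\iota_n$.

We claim that the maximum $m_n$ of $|\Phi_n|$ on $Q$, measured in a fixed smooth metric, is bounded. Suppose that $m_n\to\infty$ along a subsequence. By \eqref{energy}, the middle third of each cylinder of $X_n$ contains a subcylinder of height $1$ on which $\Phi_n$ has bounded mass. The holomorphic function $F_n=\Phi_n/\Psi_{t_n}$ is then bounded on the central leaf of that subcylinder. By the maximum principle, $F_n=O(m_n)$ between $\partial Q$ and these leaves. So $\Phi_n/m_n$ subconverges to a holomorphic quadratic differential $\phi\neq0$ on $S$, with at most double poles.

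The mean of $F_n$ is the same on all closed leaves of a cylinder, so it is bounded. Hence $\phi$ has at most simple poles, and thus finite area. By Poincar\'e recurrence, some horizontal trajectory of $\phi$ returns close to its starting point with the same direction. Closing it up gives a loop $\beta\subset S$ transverse to the vertical foliation of $\phi$, and so to that of $\Phi_n$ for large $n$. By \eqref{lower}, the length in $Y$ of the fixed homotopy class $\beta$ is at least a constant times $\sqrt{m_n}$. This is absurd, and the claim follows.

As $Q$ was arbitrary, $\sigma_n$ has locally bounded area on $S$, by \eqref{area}. Since $\mathcal H_n$ is subharmonic, $\sigma_n$ is bounded on $Q$. So $\iota_n(Q)$ lies in a fixed compact part of a limit $W$, and $h_*\pi_1(W)$ contains a conjugate of $\pi_1(U)$. That group is non-abelian, so $W$ is not flat, and $h(W)$ is a component of $Y\setminus\Lambda$.

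Some lift of $h(W)$ is then an open convex set invariant under $\pi_1(U)$. It contains the interior of the convex hull of the limit set of $\pi_1(U)$, and this interior is a lift of $U$. Hence $U\cap\Lambda=\emptyset$.
\end{proof}

\begin{proof}[Proof of (d)]
If $\Lambda=\lambda$, then $X'\cong X_\infty$ by (b). Conversely, suppose that $h_n\circ\psi_n'$ converges to a diffeomorphism $h':X_\infty\to Y\setminus\lambda$, and let $\zeta=h'(w)$. On a disc about $w$ we may make $\psi_n'$ conformal, by precomposing with solutions of the Beltrami equation that tend to the identity. The convergence is then smooth, so $\nu_n(h_n^{-1}(\zeta))$ has a limit less than $1$. Limits based at $h_n^{-1}(\zeta)$ are therefore non-flat, and $\zeta\notin\Lambda$.
\end{proof}

Theorem \ref{thm1} is proved.

\section{Proof of Theorem \ref{thm2}: Counterexample}

We attach a handle at the zero of a translation surface that has an affine pseudo-Anosov map $\varphi$ with stretch factor $\kappa$. We then estimate a combination $D_n$ of hyperbolic lengths in two ways. For a suitable $f$ it grows like $\mu^n$, where $\mu>\kappa^{2/3}$ is a second eigenvalue of $\varphi$. Convergence on $X_\infty$ would make it $O(\kappa^{2n/3})$.

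\subsection{Construction of $X_t$}
Let $\tau=(1+\sqrt5)/2$. Glue opposite sides of the polygon
\[
\bigl([0,\tau^2]\times[0,\tau]\bigr)\cup\bigl([0,\tau]\times[0,\tau^2]\bigr)
\]
by translations. The result $M$ has genus two, and a single cone point $p$, of angle $6\pi$.

In the direction of the first axis, $M$ splits into two cylinders with central curves $a_1,a_2$ of lengths $\tau^2,\tau$. The second axis likewise gives $b_1,b_2$. Orient these curves along the positive axes. Each $a_i$ meets each $b_j$ once, except that $a_2$ misses $b_2$. Their union is an oriented graph $G$, at distance $1/2$ from $p$, onto which $M\setminus\{p\}$ deformation retracts. The four curves form a basis of $H_1(G;\mathbb R)=H_1(M;\mathbb R)$.

In each cylinder the circumference is $\tau$ times the height. So there are affine maps $A,B$ fixing $p$, with derivatives $\left(\begin{smallmatrix}1&\tau\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\ \tau&1\end{smallmatrix}\right)$, which perform one Dehn twist about each $a_i$ and each $b_j$ respectively. On the homology classes $a=a_1-\tau a_2$ and $b=b_1-\tau b_2$ they act by
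\[
Aa=a,\qquad Ab=b-\tau^{-1}a,\qquad Ba=a-\tau^{-1}b,\qquad Bb=b .
\]
Put $\varphi=A^{20}B^{20}$. Its derivative is symmetric, with positive entries, determinant $1$ and trace $2+400\tau^2$. Its action on the span of $a,b$ has determinant $1$ and trace $2+400\tau^{-2}$. The larger eigenvalues $\kappa$ and $\mu$ of these two maps satisfy $\kappa<1050$ and $\mu>153$, so
\begin{equation}\label{gap}
\mu>\kappa^{2/3}.
\end{equation}
Let $v=v_1a+v_2b$ be a $\mu$-eigenvector. Since $a$ is not an eigenvector, $v_2\neq0$.

Rotate the flat structure so that its $1$-form $\omega=dx+i\,dy$ satisfies $\varphi^*dx=\kappa\,dx$ and $\varphi^*dy=\kappa^{-1}dy$, and so that $dx$ has positive period on the four curves. There is no horizontal saddle connection, since $\varphi^{-1}$ would shrink it indefinitely. Let $M_t$ be the surface with $1$-form $\omega_t=dx+it\,dy$. If $t=s\kappa^{2n}$ with $1\leq s<\kappa^2$, then
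\begin{equation}\label{renorm}
\varphi^n:M_s\to M_t\ \text{ is conformal, and }\ (\varphi^n)^*\omega_t=\kappa^n\omega_s .
\end{equation}

Slit $M$ along a horizontal segment $I$ of length $1/4$ that starts at $p$. Glue each half of the upper side, by a translation, to the other half of the lower side. This gives a translation surface $X$ of genus three, and we put $\Psi=\omega^2$.

The same surgery on $M_t$ gives $X_t$. On the cone $(\C,d(w^3))$ it gives $X_\infty$, which is thus a once-punctured torus. Let $Q\subset X_\infty$ be the one-holed torus bounded by the circle $|w|=1$. For large $t$, the complement of $\iota_t(Q)$ in $X_t$ is the complement of a disc about $p$ in $M_t$.

\subsection{Construction of $f$}
The inclusion $M\setminus I\subset M\setminus\{p\}$ is a homotopy equivalence, so a loop $c$ in $M\setminus\{p\}$ determines a homotopy class in $X$. Given $f:X\to Y$, let $\ell_n(c)$ be the length of the closed geodesic homotopic to $f(\varphi^nc)$. Define
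\[
D_n=v_1\bigl(\ell_n(a_1)-\tau\ell_n(a_2)\bigr)+v_2\bigl(\ell_n(b_1)-\tau\ell_n(b_2)\bigr).
\]

\begin{lem}\label{large}
For every $Y$ there is an $f$ such that $|D_n|\geq\mu^n$ for all $n\geq0$.
\end{lem}

\begin{proof}
Fix a diffeomorphism $f_0:X\to Y$. For an edge path $u$ in $G$, let $L(u)$ be the length of the geodesic arc homotopic to $f_0(u)$ with fixed endpoints. Call $u$ \emph{positive} if it follows the orientation of $G$. Positive paths are reduced.

The group $\pi_1(G)$ injects into $\pi_1(Y)$. Like every finitely generated subgroup of a cocompact Fuchsian group, it is quasi-isometrically embedded. So the Morse lemma gives a constant $C_0$ with
\[
|L(uu')-L(u)-L(u')|\leq C_0\qquad\text{whenever $uu'$ is positive.}
\]
Applying this to the powers of a positive loop $u$ shows that $L(u)$ is within $C_0$ of the length of the closed geodesic homotopic to $f_0(u)$.

The twist about $a_i$ that occurs in $A$ is represented by the self-map of $G$ that inserts the loop $a_i$ at the start of each $b$-edge leaving $a_i$. The twists in $B$ have the same description, with $a$ and $b$ exchanged. All these maps fix the vertices and take edges to positive paths. So $\varphi$ is represented by a map $P$ with the same properties.

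Let $T$ denote the twist about $a_2$, both on $G$ and on $X$, and put $f=f_0\circ T^m$. Define a $1$-cochain on $G$ by $\xi_n(e)=L(T^mP^ne)$. For a positive loop $c$ with $|c|$ edges, the estimates above give
\[
|\ell_n(c)-\xi_n(c)|\leq C_0|c| .
\]
Apply this to the four curves and to their images under $P$, noting that $\ell_{n+1}(c)=\ell_n(Pc)$. We obtain
\[
D_n=\xi_n(v)+O(1),\qquad D_{n+1}=\xi_n(P_*v)+O(1)=\mu\,\xi_n(v)+O(1).
\]
Hence $|D_{n+1}-\mu D_n|\leq C_1$, where $C_1$ depends on neither $n$ nor $m$.

As $m\to\infty$ we have $\ell_0(b_1)\to\infty$, while $\ell_0(a_1),\ell_0(a_2),\ell_0(b_2)$ do not change. Since $v_2\neq0$, we can fix $m$ with $|D_0|\geq1+C_1/(\mu-1)$. Induction then gives $|D_n|\geq\mu^n+C_1/(\mu-1)$.
\end{proof}

\subsection{Failure of convergence}
Fix this $f$. Suppose that, along some sequence of times $t\to\infty$, the maps $h_t\circ\psi_t$ converge locally uniformly for some approximation $\psi_t$ of $X_\infty$. Write $t=s\kappa^{2n}$ as in \eqref{renorm}. All estimates below are uniform along the sequence.

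\begin{lem}\label{bounded}
Along a subsequence, $F=\Phi_t/\Psi_t$ is bounded on the circle $|w|=1$.
\end{lem}

\begin{proof}
Essential annuli in the surfaces $M_s$, $1\leq s\leq\kappa^2$, have modulus at most some $m_0$. Choose a compact one-holed torus $K\subset X_\infty$ containing a boundary collar of modulus greater than $2m_0$. If $\psi_t(K)$ missed $\iota_t(Q)$, it would lie in $M_t\cong M_s$. The boundary of a one-holed torus in a surface of genus two is essential, so this is impossible for large $t$.

By Lemma \ref{unique}, $\psi_t^{-1}\circ\iota_t$ subconverges. So the harmonic maps $h_t\circ\iota_t$ subconverge locally uniformly, hence smoothly, and their Hopf differentials are locally bounded.
\end{proof}

\begin{lem}\label{small}
Along this subsequence, $D_n=O(\kappa^{2n/3})$.
\end{lem}

\begin{proof}
Pull everything back to $M_s$ by $\varphi^n$, so that the Hopf differential becomes $\kappa^{2n}F\omega_s^2$. Near $p$ write $\omega_s=d(z^3)$. Fix a thin flat cylinder about each of the four curves. Fix also $r_1>0$ such that, for every $s$, the disc $|z|\leq r_1$ is embedded and misses these cylinders.

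The circle $|w|=1$ becomes $|z|=r$, where $r=\kappa^{-n/3}$. Outside it $F$ is holomorphic, and so it is bounded by the maximum principle.

We first show that $F$ is nearly constant. On $r\leq|z|\leq r_1$, split its Laurent series as $F=F_-+F_0+F_+$ into negative, constant and positive powers. The coefficient of $z^{-j}$ is $O(r^j)$, so $F_-=O(r)$ for $|z|\geq r_1/2$. Let $d$ be the maximum of $|F-F_0|$ on $|z|=r_1$. The Schwarz lemma for $F_+$ gives $|F-F_0|\leq d/2+O(r)$ on $|z|=r_1/2$. The maximum principle on the rest of the closed surface $M_s$ then gives $d\leq d/2+O(r)$. Hence
\begin{equation}\label{const}
F=F_0+O(r)\quad\text{outside the disc }|z|<r_1 .
\end{equation}

Let $\gamma$ be one of the four curves, and put $\Pi_\gamma=\int_\gamma\omega_s$. The modulus of its cylinder is bounded below. By \eqref{area} and Cauchy--Schwarz, one of the closed flat geodesics $c$ in that cylinder has bounded length in the metric $(1-\nu)^2\sigma$. So \eqref{pull} gives
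\begin{equation}\label{upper}
\ell_n(\gamma)\leq2\kappa^n\int_c\bigl|\re(\sqrt F\,\omega_s)\bigr|+O(1).
\end{equation}
On the other hand, $dx$ is a closed $1$-form on $X$ with period $\kappa^n\int_\gamma dx>0$ on $\varphi^n\gamma$. So $\ell_n(\gamma)\geq\delta\kappa^n$ for a fixed $\delta>0$.

Comparing this with \eqref{const} and \eqref{upper}, we see that $|F_0|$ is bounded below. If $c$ is parametrized by $[0,1]$ at constant speed, it follows that
\[
\re\bigl(\sqrt F\,\omega_s(c')\bigr)=\re\bigl(\sqrt{F_0}\,\Pi_\gamma\bigr)+O(r)
\]
along $c$. The same comparison shows that the main term is bounded away from $0$. Thus $c$ is transverse to the vertical foliation of the Hopf differential. Now \eqref{lower} and \eqref{upper} together give
\[
\ell_n(\gamma)=2\kappa^n\bigl|\re\bigl(\sqrt{F_0}\,\Pi_\gamma\bigr)\bigr|+O(\kappa^{2n/3}).
\]
Since $\Pi_{a_1}=\tau\Pi_{a_2}$ and $\Pi_{b_1}=\tau\Pi_{b_2}$, the main terms cancel in $D_n$.
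\end{proof}

By \eqref{gap}, Lemmas \ref{large} and \ref{small} contradict each other as $n\to\infty$. This proves Theorem \ref{thm2}. In particular, by Theorem \ref{thm1}(d), every limiting lamination $\Lambda$ in this example is strictly larger than $\lambda$.

\end{document}
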